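\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\vague}{\stackrel{v}{\longrightarrow}}
\newcommand{\weak}{\stackrel{w}{\longrightarrow}}
\newcommand{\one}{{\bf 1}}
\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bbrdcomp}{\overline{\bbr^d}}
\newcommand{\sph}{{\mathcal S}}
\newcommand{\tail}{\overline F}

\numberwithin{equation}{section}

\begin{document}

\title[Softly truncated heavy tails]{A short proof of the large deviation theorem for softly truncated heavy-tailed random vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Chakrabarty's theorem on large deviations for sums of softly truncated, regularly varying random vectors, under the original hypotheses and for every dimension and tail index. A counting identity shows that, on the relevant rare events, the law of the sum is approximated in total variation by a multiple of the law obtained by forcing $k$ given summands to be large. The theorem then follows from continuous mapping and Chebyshev's inequality. The same approximation also yields the two boundary theorems.
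\end{abstract}
\keywords{heavy tails, soft truncation, regular variation, multiple big jumps, factorial moments}
\maketitle

\section{Introduction}\label{sec:intro}

This paper addresses the question of how little is needed to find the large deviation probabilities of a sum of truncated heavy-tailed random vectors. If no summand can be much longer than $M_n$, then a sum of length between $(k-1)M_n$ and $kM_n$ should be the work of $k$ large summands. The main theorem of \cite{chakrabarty:2012}, Theorem 2.2 there, confirms this and identifies the limit measure. Our aim is a simple and complete proof of that theorem. We begin with the model.

Let $\|\cdot\|$ be the Euclidean norm on $\bbr^d$, $B_r$ the closed ball of radius $r$ about the origin, and $\sph$ the unit sphere. Let $\bbrdcomp$ be the compactification of $\bbr^d$ by a sphere at infinity. Throughout, $H$ is a regularly varying random vector. That is, with $\tail(t):=P(\|H\|>t)$,
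\begin{equation}\label{eq:rv}
\frac{P(t^{-1}H\in\cdot)}{\tail(t)}\vague\mu(\cdot)\quad\text{on }\bbrdcomp\setminus\{0\},\text{ as }t\to\infty\,,
\end{equation}
where $\mu$ is a Radon measure with no mass at infinity and $\mu(B_1^c)=1$. This is the usual sequential definition with the limit normalized; see Theorem 6.1 in \cite{resnick:2007}. There is then an $\alpha>0$ such that $\tail$ is regularly varying with index $-\alpha$ and $\mu(B_r^c)=r^{-\alpha}$ for all $r>0$. Let $H_1,H_2,\ldots$ be i.i.d.\ copies of $H$, and let $L,L_1,L_2,\ldots$ be i.i.d.\ $[0,\infty)$-valued random variables, independent of the $H_j$'s. Given positive numbers $M_n\to\infty$, put
\begin{equation}\label{eq:model}
X_{nj}:=H_j\one(\|H_j\|\le M_n)+(M_n+L_j)\frac{H_j}{\|H_j\|}\one(\|H_j\|>M_n)\,,
\end{equation}
and $S_n:=\sum_{j=1}^nX_{nj}$. Following \cite{chakrabarty:samorodnitsky:2012}, the truncation is called soft when
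\begin{equation}\label{eq:soft}
\vep_n:=n\tail(M_n)\longrightarrow0\,.
\end{equation}

Without truncation, a large value of the sum is caused by one large summand; see \cite{nagaev:1979} for the classical theory and \cite{hult:2005} for random vectors. Events requiring several large summands are studied on path space by \cite{rhee:2019}. For the model \eqref{eq:model}, the proof in \cite{chakrabarty:2012} has two halves. The lower bound shrinks the target set and applies inclusion-exclusion. The upper bound enlarges the set, constructs an auxiliary truncation level separately for $\alpha<2$, $\alpha=2$ and $\alpha>2$, and applies the inequality of \cite{prokhorov:1959}.

Later work is one-dimensional. \cite{kerriou:morters:2022} prove a local theorem for nonnegative summands with $\alpha>1$, truncated at $n$. The closest work to ours is \cite{chong:borovkov:2025}, who treat $d=1$, $\alpha>2$ and $L=0$, and obtain asymptotics that are uniform in the level and finer than those considered here. They call a summand large when it exceeds a fixed fraction of $M_n$, as we shall. They then partition according to the number of large summands, and draw on a bound for truncated sums from \cite{borovkov:borovkov:2008} and on the known one-jump asymptotics.

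In place of that partition, we weight the expectation by $\binom Nk$, where $N$ is the number of large summands. The weighted expectation is given by an exact formula, in which $k$ summands are conditioned to be large and the others are not conditioned at all. Removing the weight costs little, uniformly over all test functions. Hence there are no separate upper and lower bounds, no perturbation of sets, no auxiliary sequence and no double limit. No large deviation theorem or concentration inequality is quoted. The ingredients themselves are classical: the weight is that of the factorial moment formula, our one exponential estimate is a crude form of the argument of \cite{fuk:nagaev:1971}, and forcing large jumps is a familiar device in rare event simulation, as in \cite{chen:2019}. What we contribute is the reduction in Lemma \ref{l:reduce} and the short proofs that it permits.

Section \ref{sec:main} contains the statement and the whole proof of the main theorem. Section \ref{sec:boundary} derives the boundary results, Theorems 2.3 and 2.4 of \cite{chakrabarty:2012}, from the same reduction. Section \ref{sec:con} has some concluding remarks.

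\section{Large deviations: the main theorem}\label{sec:main}

From now on we work under the hypotheses of \cite{chakrabarty:2012}. Besides \eqref{eq:rv} and \eqref{eq:soft}, these are that $H$ is symmetric if $\alpha=1$, that $EH=0$ if $\alpha>1$, and that
\begin{align}
M_n/\sqrt{n^{1+\gamma}}&\longrightarrow\infty\ \text{ for some }\gamma>0,&&\text{if }\alpha=2\,,\label{eq:a2}\\
M_n/\sqrt{n\log M_n}&\longrightarrow\infty,&&\text{if }\alpha>2\,.\label{eq:ag2}
\end{align}

Define the spectral measure $\sigma$ on $\sph$ and the measure $\nu$ on $\bbr^d\setminus\{0\}$ by
$$
\sigma(A):=\mu\left(\{x:\|x\|>1,\ x/\|x\|\in A\}\right),\qquad
\nu(A):=\mu(A\cap B_1)+\sigma(A\cap\sph)\,.
$$
Thus $\nu$ is the image of $\mu$ under the continuous map $\pi(x):=x/\max(1,\|x\|)$. Since $\mu(\sph)=0$, the restriction of $\nu$ to $\sph$ is $\sigma$. For $k\ge1$, let $\nu^{(k)}$ be the $k$-fold convolution of $\nu$, restricted to $\bbr^d\setminus B_{k-1}$ and given no mass at infinity. For $0<\delta<1$, the triangle inequality shows that
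\begin{equation}\label{eq:geom}
x_1,\ldots,x_k\in B_1,\quad\|x_1+\cdots+x_k\|>k-1+\delta\quad\text{imply}\quad\min_j\|x_j\|>\delta\,.
\end{equation}
As $\nu(B_\delta^c)=\delta^{-\alpha}$, it follows that $\nu^{(k)}$ is a Radon measure.

\begin{theorem}[\citealp{chakrabarty:2012}]\label{t:main}
Let $k\ge1$, and assume that
\begin{equation}\label{eq:L}
P(L>x)=o\left(\tail(x)^{k-1}\right)\quad\text{as }x\to\infty\,.
\end{equation}
Then, as $n\to\infty$,
$$
\frac{P(M_n^{-1}S_n\in\cdot)}{\{nP(\|H\|>M_n)\}^k}\vague\frac1{k!}\nu^{(k)}(\cdot)\quad\text{on }\bbrdcomp\setminus B_{k-1}\,.
$$
\end{theorem}

Let us first describe the idea. Put $T_n:=M_n^{-1}S_n$ and fix $\delta\in(0,1)$. Call the index $j\le n$ \emph{large} if $\|H_j\|>\delta M_n$. This has probability
$$
q_n:=\tail(\delta M_n)\sim\delta^{-\alpha}\tail(M_n)\,.
$$
Let $N$ be the number of large indices. Write $P_n^*$ and $E_n^*$ for probability and expectation conditional on $1,\ldots,k$ all being large. Now $\binom Nk$ counts the $k$-element sets of large indices, and $T_n$ is a symmetric function of the i.i.d.\ pairs $(H_j,L_j)$, $j\le n$. Therefore, for every bounded Borel function $f$,
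\begin{equation}\label{eq:count}
E\left[\binom Nkf(T_n)\right]=\binom nkq_n^k\,E_n^*f(T_n)\,.
\end{equation}
On the right there is no rare event left, because $T_n$ has a weak limit under $P_n^*$. On the left, the weight equals one when $N=k$. So we have only to show that other values of $N$ do not matter.

We use the following standard facts about a tail that is regularly varying with index $-\alpha$; see Theorem 2.1 (Karamata's theorem) and Proposition 2.6 in \cite{resnick:2007}. As $t\to\infty$, $\log\tail(t)\sim-\alpha\log t$, so that $E\|H\|^b<\infty$ for $0<b<\alpha$, and
\begin{align}
E\left[\|H\|^m\one(\|H\|\le t)\right]&=O\left(t^m\tail(t)\right),&&\text{if }m>\alpha\,,\label{eq:K1}\\
E\left[\|H\|\one(\|H\|>t)\right]&=O\left(t\tail(t)\right),&&\text{if }\alpha>1\,.\label{eq:K2}
\end{align}
Define
$$
W_{nj}:=M_n^{-1}H_j\one(\|H_j\|\le\delta M_n)\,,\qquad\theta_n:=\log(1/\vep_n)\longrightarrow\infty\,.
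$$
Note that $W_{nj}=M_n^{-1}X_{nj}$ if $j$ is not large, and $W_{nj}=0$ otherwise. The first lemma is the only place where different values of $\alpha$ are distinguished.

\begin{lemma}\label{l:moments}
For every $m>\alpha$, as $n\to\infty$,
$$
nE\|W_{n1}\|^m=O(\vep_n)\,,\qquad n\|EW_{n1}\|\longrightarrow0\,,\qquad\theta_n\,nE\|W_{n1}\|^2\longrightarrow0\,.
$$
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:K1} with $t=\delta M_n$.

The second claim follows from the first with $m=1$ if $\alpha<1$, and from symmetry if $\alpha=1$. If $\alpha>1$, then $EW_{n1}=-M_n^{-1}E[H\one(\|H\|>\delta M_n)]$, and \eqref{eq:K2} applies.

The third claim follows from the first with $m=2$ if $\alpha<2$, because $\theta_n\vep_n\to0$. Otherwise, use $\theta_n\le-\log\tail(M_n)=O(\log M_n)$. If $\alpha>2$, then $nE\|W_{n1}\|^2=O(nM_n^{-2})=o(1/\log M_n)$ by \eqref{eq:ag2}. If $\alpha=2$, take $2/(1+\gamma)<b<2$. Since $\|W_{n1}\|\le1$, \eqref{eq:a2} gives
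$$
nE\|W_{n1}\|^2\le nM_n^{-b}E\|H\|^b=O\left(M_n^{2/(1+\gamma)-b}\right)=o(1/\log M_n)\,.\qedhere
$$
\end{proof}

The next lemma says that the small summands together are very unlikely to travel more than a fixed multiple of $\delta$.

\begin{lemma}\label{l:small}
For every $k\ge1$,
$$
P\biggl(\Bigl\|\sum_{j=1}^nW_{nj}\Bigr\|>(2k+1)\sqrt d\,\delta\biggr)=o(\vep_n^k)\,.
$$
\end{lemma}

\begin{proof}
Fix $m>\alpha$. For all real $t$,
$$
e^t\le1+t+t^2+|t|^me^{|t|}\,.
$$
Indeed, $1+t+t^2$ is always positive and is at least $e^t$ when $|t|\le1$, while the last term is at least $e^t$ when $|t|>1$. Let $u$ be a unit vector, let $\lambda_n:=\theta_n/(2\delta)$, and take $t=\lambda_n\langle u,W_{n1}\rangle$. Then $e^{|t|}\le\vep_n^{-1/2}$. Using $\log x\le x-1$, we get
\begin{align*}
&\log E\exp\Bigl(\lambda_n\sum_{j=1}^n\langle u,W_{nj}\rangle\Bigr)\\
&\qquad\le\lambda_nn\|EW_{n1}\|+\lambda_n^2nE\|W_{n1}\|^2+\lambda_n^m\vep_n^{-1/2}nE\|W_{n1}\|^m\,.
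\end{align*}
By Lemma \ref{l:moments}, the first two terms are $o(\theta_n)$ and the third is $O(\theta_n^m\vep_n^{1/2})=o(1)$. Markov's inequality now gives
$$
P\biggl(\sum_{j=1}^n\langle u,W_{nj}\rangle>(2k+1)\delta\biggr)\le e^{-(k+1/2)\theta_n+o(\theta_n)}=o(\vep_n^k)\,.
$$
Apply this to the $d$ coordinate vectors and their negatives.
\end{proof}

We can now remove the weight from \eqref{eq:count}.

\begin{lemma}\label{l:reduce}
Assume \eqref{eq:L}. Let $r>k-1$, and let $\delta\in(0,1)$ satisfy
\begin{equation}\label{eq:delta}
k-1+3k\sqrt d\,\delta\le r\,.
\end{equation}
Then, uniformly over Borel functions $f$ with $|f|\le1$ that vanish on $B_r$,
$$
\vep_n^{-k}Ef(T_n)=\frac{\delta^{-k\alpha}}{k!}\,E_n^*f(T_n)+o(1)\,.
$$
\end{lemma}

\begin{proof}
We have
$$
\left|1-\binom Nk\right|\le\one(N<k)+(k+1)\binom N{k+1}\,.
$$
This is clear for $N\le k$, and for $N>k$ the right side is $(N-k)\binom Nk$. Hence, by \eqref{eq:count},
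\begin{multline*}
\left|Ef(T_n)-\binom nkq_n^kE_n^*f(T_n)\right|\\
\le P(\|T_n\|>r,\,N<k)+(k+1)\binom n{k+1}q_n^{k+1}\,.
\end{multline*}
The last term is $O(\vep_n^{k+1})$, and $\binom nkq_n^k\sim\delta^{-k\alpha}\vep_n^k/k!$. It remains to show that $P(\|T_n\|>r,\,N<k)=o(\vep_n^k)$.

By \eqref{eq:L},
$$
P\Bigl(\max_{j\le n}\|X_{nj}\|>(1+\delta)M_n\Bigr)\le\vep_nP(L>\delta M_n)=o(\vep_n^k)\,.
$$
Outside this event, if $N<k$, the large indices contribute at most $(k-1)(1+\delta)$ to $\|T_n\|$. If also $\|T_n\|>r$, then \eqref{eq:delta} forces
$$
\Bigl\|\sum_{j=1}^nW_{nj}\Bigr\|>r-(k-1)(1+\delta)\ge(2k+1)\sqrt d\,\delta\,.
$$
This has probability $o(\vep_n^k)$ by Lemma \ref{l:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
It is enough to consider a continuous $f$ on $\bbr^d$, with $|f|\le1$, that vanishes on $B_r$ for some $r>k-1$. Choose $\delta$ as in Lemma \ref{l:reduce}. Under $P_n^*$, all the $H_j$'s and $L_j$'s are still independent, and only the laws of $H_1,\ldots,H_k$ have changed.

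Let $j\le k$. By \eqref{eq:rv}, and because $\mu$ does not charge spheres, the law of $M_n^{-1}H_j$ under $P_n^*$ converges weakly to $\delta^\alpha\mu(\cdot\cap B_\delta^c)$. Also,
$$
\left\|M_n^{-1}X_{nj}-\pi(M_n^{-1}H_j)\right\|\le M_n^{-1}L_j\,,
$$
which goes to zero in probability. By continuous mapping, the law of $M_n^{-1}X_{nj}$ converges to $\delta^\alpha\nu(\cdot\cap B_\delta^c)$.

The remaining part of $T_n$, namely $M_n^{-1}\sum_{j=k+1}^nX_{nj}$, equals $\sum_{j=k+1}^nW_{nj}$ outside an event of probability at most $nq_n\to0$. The latter sum goes to zero in probability, by Lemma \ref{l:moments} and Chebyshev's inequality. Thus, under $P_n^*$,
\begin{equation}\label{eq:zeta}
T_n\Longrightarrow\zeta:=\xi_1+\cdots+\xi_k\,,
\end{equation}
where $\xi_1,\ldots,\xi_k$ are i.i.d.\ with law $\delta^\alpha\nu(\cdot\cap B_\delta^c)$. Lemma \ref{l:reduce} now shows that
\begin{align*}
\lim_{n\to\infty}\vep_n^{-k}Ef(T_n)&=\frac1{k!}\int_{(B_\delta^c)^k}f(x_1+\cdots+x_k)\,\nu(dx_1)\cdots\nu(dx_k)\\
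&=\frac1{k!}\int f\,d\nu^{(k)}\,,
\end{align*}
the last equality following from \eqref{eq:geom}, since $r\ge k-1+\delta$.
\end{proof}

\section{Large deviations: the boundary cases}\label{sec:boundary}

Theorem \ref{t:main} does not determine the asymptotics of $P(\|S_n\|>kM_n)$, which depend on the ordinary fluctuations of the remaining summands. Lemma \ref{l:reduce} retains these fluctuations, since it requires no continuity of $f$.

Let $c_n\to\infty$ and a random vector $\mathcal V$ be such that
\begin{equation}\label{eq:V}
c_n^{-1}\sum_{j=1}^nH_j\Longrightarrow{\mathcal V}\,.
\end{equation}
Under our hypotheses this holds with an $(\alpha\wedge2)$-stable $\mathcal V$, by \cite{rvaceva:1962}, though we use nothing beyond \eqref{eq:V}. For Borel $A\subset\sph$, define
$$
Q_n(A):=\vep_n^{-k}P\left(\|S_n\|>kM_n,\ S_n/\|S_n\|\in A\right),
$$
and
$$
\Gamma_k(A):=\begin{cases}
\displaystyle\int_AP(\langle s,{\mathcal V}\rangle\ge0)\,\sigma(ds),&k=1\,,\\[2ex]
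\displaystyle\frac1{k!}\sum_{s\in A}P(\langle s,{\mathcal V}\rangle\ge0)\,\sigma(\{s\})^k,&k\ge2\,.
\end{cases}
$$
Let $\sigma_n$ be the conditional law of $H/\|H\|$ given $\|H\|>M_n$. By \eqref{eq:rv}, $\sigma_n\weak\sigma$. The following result contains Theorems 2.3 and 2.4 of \cite{chakrabarty:2012}.

\begin{theorem}\label{t:boundary}
Let $k\ge1$ and assume \eqref{eq:L}, which is automatic for $k=1$. Then $\limsup_nQ_n(F)\le\Gamma_k(F)$ for every closed $F\subset\sph$. Moreover, $Q_n\weak\Gamma_k$ on $\sph$ in each of the following cases.
\begin{enumerate}
\item[(i)] $k=1$, and $P(\langle s,{\mathcal V}\rangle=0)=0$ for $\sigma$-almost every $s$.
\item[(ii)] $k\ge2$, and every atom $s$ of $\sigma$ satisfies $P(\langle s,{\mathcal V}\rangle=0)=0$ and $\liminf_n\sigma_n(\{s\})\ge\sigma(\{s\})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{l:reduce}, with $r=k$ and $\delta$ as in \eqref{eq:delta}, gives
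\begin{equation}\label{eq:Q}
Q_n(A)=\frac{\delta^{-k\alpha}}{k!}P_n^*\left(\|T_n\|>k,\ T_n/\|T_n\|\in A\right)+o(1)\,.
\end{equation}
Put $R_n:=c_n^{-1}\sum_{j=k+1}^nX_{nj}$ and $\ell_n:=c_n^{-1}\sum_{j=1}^kL_j$. The law of $R_n$ is the same under $P$ and $P_n^*$. It converges to that of $\mathcal V$ by \eqref{eq:V}, since the probability that any of its terms is truncated is at most $\vep_n$. Also, $R_n$ is independent of $X_{n1},\ldots,X_{nk}$. So the proof of \eqref{eq:zeta} shows that, under $P_n^*$,
$$
(T_n,R_n,\ell_n)\Longrightarrow(\zeta,{\mathcal V},0)\,,
$$
with $\mathcal V$ independent of $\xi_1,\ldots,\xi_k$.

If $\|T_n\|>k$ and $s=T_n/\|T_n\|$, then
$$
kM_n<\langle s,S_n\rangle\le kM_n+c_n\left(\ell_n+\langle s,R_n\rangle\right).
$$
Hence, on the event in \eqref{eq:Q} with $A=F$, the triple $(T_n,R_n,\ell_n)$ lies in the closed set
$$
\left\{(x,v,\ell):\ \|x\|\ge k,\ x/\|x\|\in F,\ \ell+\langle x/\|x\|,v\rangle\ge0\right\}.
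$$
By the portmanteau theorem,
$$
\limsup_{n\to\infty}Q_n(F)\le\frac{\delta^{-k\alpha}}{k!}P\left(\|\zeta\|\ge k,\ \zeta/\|\zeta\|\in F,\ \langle\zeta,{\mathcal V}\rangle\ge0\right).
$$
The event $\|\zeta\|\ge k$ occurs exactly when $\xi_1,\ldots,\xi_k$ all equal one and the same unit vector. The law of $\xi_1$ restricted to $\sph$ is $\delta^\alpha\sigma$, so the right side is $\Gamma_k(F)$.

For weak convergence, it is now enough to show that $\liminf_nQ_n(\sph)\ge\Gamma_k(\sph)$. The event that $\|H_j\|>M_n$ for all $j\le k$ has $P_n^*$-probability $(\tail(M_n)/q_n)^k\to\delta^{k\alpha}$. Given this event, the directions of $H_1,\ldots,H_k$ are i.i.d.\ with law $\sigma_n$, and independent of $R_n$. If they all equal some $s$ with $\langle s,R_n\rangle>0$, then $\|S_n\|\ge\langle s,S_n\rangle>kM_n$. Therefore, by \eqref{eq:Q},
$$
k!\,Q_n(\sph)\ge o(1)+\begin{cases}
\displaystyle\int_\sph P(\langle s,R_n\rangle>0)\,\sigma_n(ds),&k=1\,,\\[2ex]
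\displaystyle\sum_{s\in\sph}P(\langle s,R_n\rangle>0)\,\sigma_n(\{s\})^k,&k\ge2\,.
\end{cases}
$$
In case (i), apply the portmanteau theorem to the product of $\sigma_n$ and the law of $R_n$, with the open set $\{(s,v):\langle s,v\rangle>0\}$. In case (ii), apply it to $R_n$ for each atom $s$ of $\sigma$, and then use Fatou's lemma. In both cases the lower limit of the right side is at least $k!\,\Gamma_k(\sph)$.
\end{proof}

\section{Conclusions}\label{sec:con}

The main theorem and its boundary cases are consequences of a single statement, Lemma \ref{l:reduce}. Outside $B_r$, for any $r>k-1$, the law of $M_n^{-1}S_n$ agrees with a multiple of its law under $P_n^*$, up to an error $o(\vep_n^k)$ in total variation. After that, only ordinary weak convergence is involved.

The proof also shows what the hypotheses are for. The centering assumptions serve only to give $n\|EW_{n1}\|\to0$. The growth conditions \eqref{eq:a2} and \eqref{eq:ag2} serve only to give $\log(1/\vep_n)\,nE\|W_{n1}\|^2\to0$, which is automatic when $\alpha<2$. Condition \eqref{eq:L} is used once, and can be weakened to $P(L>\delta M_n)=o(\vep_n^{k-1})$ for every $\delta>0$. Softness is essential to the argument, because it makes the event $N>k$ negligible. The hard truncation results of \cite{chakrabarty:2012} rest on the G\"artner--Ellis theorem and have not been considered here.

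\end{document}
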